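\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm, fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\hook}{\upharpoonright}
\newcommand{\Q}{\mathbb Q}
\newcommand{\spl}{\triangleleft}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\rec}{\mathrm{rec}}

\title{A Minimal $\Pi^1_2$ Singleton Below $0^\#$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Assuming that $0^\#$ exists, we construct a $\Pi^1_2$ singleton $R$ of minimal $L$-degree, with $0 <_L R <_L 0^\#$. In fact, the only inner models of $L[R]$ are $L$ and $L[R]$. This settles the part of a problem of S.~Friedman that asks for these two properties in a single real.
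\end{abstract}

\section{Introduction}

The real $0^\#$ is nonconstructible and has an absolute definition. We ask how close to $L$ a real with these properties can be.

\begin{definition}
A real is a \emph{$\Pi^1_2$ singleton} if it is the only solution of some $\Pi^1_2$ formula without parameters.
\end{definition}

\begin{definition}
Write $x \leq_L y$ for $x \in L[y]$. A real $R \notin L$ is \emph{minimal over $L$} if every set of ordinals $Z \in L[R]$ satisfies $Z \in L$ or $R \in L[Z]$. Equivalently, $L[R]$ has exactly two inner models.
\end{definition}

Minimal reals were first produced by Sacks \cite{sacks}. The earlier results closest to ours are these.

\begin{proposition}[Jensen \cite{jensen}; Friedman \cite{F89}, \cite{F90}]
A set forcing over $L$ adds a minimal real $R$ that is a $\Pi^1_2$ singleton in $L[R]$.

A class forcing over $L$ adds a minimal real that is not set-generic over $L$.

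If $0^\#$ exists, there is a $\Pi^1_2$ singleton $R$ with $0 <_L R <_L 0^\#$.
\end{proposition}

Jensen's real is unique in its own extension, but when $0^\#$ exists his formula has continuum many solutions. The singleton in the third statement, which confirmed a conjecture of Solovay, is unique in $V$, but the coding that produces it leaves many models between $L$ and $L[R]$.

Among the open problems in \cite{F00} and \cite{F10}, Friedman asks for a real $R <_L 0^\#$ with four properties: it is a $\Pi^1_2$ singleton, it has minimal $L$-degree, it is not class-generic over $L$, and the $R$-admissible ordinals are the recursively inaccessible ones. To our knowledge, no two of these have been obtained together. We obtain the first two. Assuming that $0^\#$ exists, we build a real $R$, recursive in $0^\#$, such that:
\begin{enumerate}
\item $R$ is minimal over $L$, and $0 <_L R <_L 0^\#$. (Theorem~\ref{thm-minimal}.)
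\item $R$ is a $\Pi^1_2$ singleton. (Theorem~\ref{thm-main}.)
\end{enumerate}
In particular, the $L$-degrees of $\Pi^1_2$ singletons below $0^\#$ are not densely ordered. The arithmetical analogue, a $\Pi^0_2$ singleton of minimal arithmetic degree, is due to Gerdes \cite{gerdes}.

Our forcing is a form of Jensen coding \cite{BJW}, which we develop from scratch. The use of indiscernibles to build generics also comes from \cite{BJW}, and the method of making a global property $\Pi^1_2$ is David's \cite{david}. From Friedman \cite{F90} we take the plan of using the recursion theorem and defeating false guesses at the indiscernibles. For minimality, we let every coordinate of a condition depend on the real being added. Incompatible extensions can then be placed above different nodes of a perfect tree, as in iterated Sacks forcing \cite{BL}.

We leave open whether the other two properties in Friedman's problem can be added.

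\section{Preliminary Results and Notation}
\label{sec-prelim}

We assume throughout that $0^\#$ exists. Reals are elements of $2^\omega$, and $ZF^-$ is $ZF$ with Collection and without Power Set. Unless we say otherwise, \emph{cardinal} means infinite cardinal of $L$, and $\gamma^+$, $\omega_1$, \emph{inaccessible} and \emph{stationary} are meant in the sense of $L$. Limit cardinals are uncountable. \emph{Least} refers to $<_L$, and \emph{definable} means definable in $L$ with parameters.

\begin{proposition}[Silver; see \cite{jech}, Chapter 18]
\label{prop-silver}
There is a club class $I$ of inaccessibles, unbounded in every uncountable cardinal of $V$, such that every element of $L$ is the value of a Skolem term at members of $I$. For $i \in I$ we have $L_i \prec L$, and increasing tuples from $I \setminus i$ of equal length satisfy in $L$ the same formulas with parameters from $L_i$.
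\end{proposition}

A definable class forcing is \emph{pretame} if, for every condition $q$ and definable sequence $\langle D_\alpha \mid \alpha<\gamma\rangle$ of dense classes, there are $q' \leq q$ and a sequence of sets $d_\alpha \subseteq D_\alpha$, each predense below $q'$.

\begin{proposition}[M.~Stanley; see \cite{F00}, Chapter 2]
\label{prop-pretame}
Pretame forcing over a countable transitive model of $ZFC$ has definable forcing relations, satisfies the truth lemma, and preserves $ZF^-$.
\end{proposition}

A \emph{sentence} about a real $x$ is built from the atoms ``$x(n)=1$'' by negations and set-sized disjunctions. By induction on the levels of $L[x]$, for every $Z \subseteq \theta$ in $L[x]$ there is a constructible sequence of sentences $\varphi_\alpha$ with $Z = \{\alpha<\theta \mid x \models \varphi_\alpha\}$. Borel sets are given by countable sentences. A \emph{simple function} is given by a finite Borel partition of the reals and a value for each piece. We identify two presentations of the same function.

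For the rest of this section we work in $L$. A quantifier over reals $x$ in a definition refers to all reals of all set-generic extensions. Each such statement below becomes $\Pi^1_1$ after a suitable cardinal is collapsed. By Mostowski absoluteness, if it holds in $L$, or in some $L_\beta \models ZFC$, then it is true of every real in $V$ or in a generic extension.

Fix an absolute coding of pairs $(\varphi,\vec\alpha)$, consisting of a first-order formula and a tuple of ordinals, by ordinals. We arrange that the code is below a cardinal $\gamma$ just when $\vec\alpha$ is. For $b \in L_\theta$, let $\Th(\theta,b)$ be the set of codes of pairs with $L_\theta \models \varphi(b,\vec\alpha)$. If $(L_{\bar\theta},\bar b)$ is the transitive collapse of the hull of $\gamma\cup\{b\}$ in $L_\theta$, we say that $\Th(\theta,b)\cap\gamma$ \emph{describes} $(L_{\bar\theta},\bar b)$. A transitive model of $ZF^-$ containing this subset of $\gamma$ recovers $(L_{\bar\theta},\bar b)$ as a term model.

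\begin{definition}
\label{def-scales}
Let $\gamma$ be a cardinal and $\lambda$ a limit cardinal.
\begin{enumerate}
\item For $\xi<\gamma^+$, $M(\gamma,\xi)$ is the first level of $L$ that contains $\gamma$ and $\xi$ and satisfies $ZF^- + |\xi|\leq\gamma$.
\item For $\xi<\gamma^{++}$ and $\delta<\gamma^+$, $\xi{\downarrow}\delta$ is the order type of the preimage of $\delta$ under the least injection of $\xi$ into $\gamma^+$.
\item Consider functions $f$ on the successor cardinals $\gamma<\lambda$ with $f(\gamma)<\gamma^+$. For $\xi<\lambda^+$, $f^\lambda_\xi$ is the least one that eventually dominates each $f^\lambda_\zeta$ with $\zeta<\xi$, and each such function in $M(\lambda,\xi)$.
\end{enumerate}
\end{definition}

The function $f^\lambda_\xi$ exists by diagonalization. These definitions are local: two levels of $L$ with the same cardinals up to $\lambda$ agree on $f^\lambda_\xi$ whenever both compute it, and similarly for $\xi{\downarrow}\delta$. Note that if $\delta = (\gamma^+)^{L_\beta}$, then $L_\beta \in M(\gamma,\delta)$.

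The forcing depends on the index $e$ of an oracle machine that prints finite binary sequences. We choose $e$ in Section~\ref{sec-build}. List the first-order formulas as $\chi_k$, where $\chi_k$ uses at most the first $k+1$ free variables, and regard $0^\#$ as the set of $k$ for which $\chi_k$ holds of increasing tuples from $I$.

\begin{definition}
Let $t \in 2^n$. A tuple $\alpha_0<\dots<\alpha_n$ \emph{refutes} $t$ if machine $e$, run for $n$ steps with oracle $\{k<n \mid L_{\alpha_n}\models\chi_k(\alpha_0,\dots,\alpha_k)\}$ and with queries below $n$, prints a sequence incompatible with $t$. A set of ordinals is \emph{$t$-bad} if all its increasing $(n+1)$-tuples refute $t$.

For inaccessible $\kappa$, $J_t(\kappa)$ consists of the subsets of $\kappa$ that are covered, on a club, by a diagonal union of $t$-bad sets. It is a normal ideal, possibly improper.
\end{definition}

For tuples from $I$, the oracle used here is $0^\#\cap n$.

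\begin{definition}
An \emph{array} $p$ assigns to each cardinal $\gamma$ a \emph{coordinate}, consisting of:
\begin{enumerate}
\item a \emph{string} $s_\gamma$, which is a sequence, of length $|s_\gamma|<\gamma^+$, of simple functions into $\mathcal P(\gamma)$;
\item a \emph{restraint} $r_\gamma \subseteq |s_{\gamma^+}|\times\gamma^+$ of size at most $\gamma$;
\item a \emph{flag} $v_\gamma$, which is either undefined or a simple function into $\gamma^+$;
\item a function $w_\gamma : 2^{<\omega}\to\gamma^+$.
\end{enumerate}
All but set many coordinates are \emph{trivial}: the string and restraint are empty, the flag is undefined, and $w_\gamma=0$. We call $\gamma$ \emph{busy} if $r_\gamma\neq\emptyset$ or $v_\gamma$ is defined.

For a real $x$, let $s_\gamma[x]$ be the sequence of subsets of $\gamma$ obtained by evaluating at $x$. Let $W_\gamma(x)$ be $\{v_\gamma(x)\}$ if the flag is defined, and the interval $[\sup_{t\subset x}w_\gamma(t),\gamma^+)$ otherwise.
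\end{definition}

The string at $\gamma$ is to code the flag at $\gamma$ and the string at $\gamma^+$, as follows. Suppose $a\subseteq\gamma$ describes $(L_{\bar\theta},(\bar p,\bar b))$, where $\bar p$ is an array of $L_{\bar\theta}$, and let $\delta=(\gamma^+)^{L_{\bar\theta}}$. We say that $a$ \emph{affirms} $(\xi,\alpha)$ at $x$ if $\alpha\in\bar s_\delta[x](\xi{\downarrow}\delta)$, and that $a$ \emph{shows} the ordinal $\bar v_\gamma(x)$ at $x$. Where these expressions are undefined, $a$ affirms or shows nothing.

\begin{definition}
\label{def-valid}
Let $L_\beta\models ZFC$, and compute cardinals and Definition~\ref{def-scales} in $L_\beta$. Given a real $x$ and $S:\gamma_0^+\to\mathcal P(\gamma_0)$, the \emph{$\beta$-decoding} of $(x,S)$ consists of functions $S_\gamma:\gamma^+\to\mathcal P(\gamma)$ and ordinals $v(\gamma)<\gamma^+$, for cardinals $\gamma\geq\gamma_0$. Put $S_{\gamma_0}=S$, and
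\begin{align*}
S_{\gamma^+}(\xi)&=\{\alpha \mid S_\gamma(\zeta)\text{ affirms }(\xi,\alpha)\text{ at $x$, for all large }\zeta<\gamma^+\},\\
S_\lambda(\xi)&=\{\alpha \mid \alpha\in S_\gamma(f^\lambda_\xi(\gamma))\text{ for all large successor }\gamma<\lambda\}\quad(\lambda\text{ limit}).
\end{align*}
Let $v(\gamma)$ be the ordinal below $\gamma^+$ shown at $x$ by $S_\gamma(\zeta)$ for all large $\zeta$, or $0$ if there is none.

The pair $(x,S)$ is \emph{$\beta$-valid} if the following holds for all sufficiently large inaccessibles $\kappa$ of $L_\beta$. Whenever $t\subset x$, $X\in L_\beta$ is a $t$-bad set of cardinals below $\kappa$, and $h\in L_\beta\cap\prod_{\gamma\in X}\gamma^+$, there is a club $C\subseteq\kappa$ in $L_\beta$ with $v\geq h$ on $X\cap C$.
\end{definition}

Any transitive model of $ZF^-$ of height $\beta$ containing $x$ and $S$ computes the decoding, and its validity, correctly.

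\begin{definition}
A \emph{system} is an array with the following properties, for all cardinals $\gamma$, limit cardinals $\lambda$ and inaccessibles $\kappa$.
\begin{enumerate}
\item[(S1)] Suppose $x$ is a real, $L_\beta\models ZFC$, $\eta=(\gamma^+)^{L_\beta}\leq|s_\gamma|$, and $S=s_\gamma[x]\hook\eta$. If $L_\beta[x,S]\models ZF^-$, then $(x,S)$ is $\beta$-valid.
\item[(S2)] If $\xi<|s_\lambda|$, then for all large successor $\gamma<\lambda$ we have $f^\lambda_\xi(\gamma)<|s_\gamma|$ and, for all $x$, $s_\gamma[x](f^\lambda_\xi(\gamma))=s_\lambda[x](\xi)\cap\gamma$.
\item[(S3)] If $\xi=|s_\lambda|$, then $|s_\gamma|\leq f^\lambda_\xi(\gamma)$ for all large successor $\gamma<\lambda$.
\item[(S4)] The busy cardinals are nonstationary in $\kappa$, and $\{\gamma<\kappa \mid w_\gamma(t)>0\}\in J_t(\kappa)$ for each $t$.
\end{enumerate}

For a Borel set $B$, we say $p'\leq_B p$ \emph{at $\gamma$} if for every $x\in B$ we have
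$$s'_\gamma[x]\supseteq s_\gamma[x],\qquad r'_\gamma\supseteq r_\gamma,\qquad W'_\gamma(x)\subseteq W_\gamma(x),$$
and each new term $a$ of $s'_\gamma[x]$ \emph{obeys} $p$ at $x$. This means that $a$ affirms a pair $(\xi,\alpha)\in r_\gamma$ just when $\alpha\in s_{\gamma^+}[x](\xi)$, and that $a$ shows $v_\gamma(x)$ if $v_\gamma$ is defined. We write $p'\leq_B p$ if this holds at all $\gamma$, and omit $B$ when it is the set of all reals.
\end{definition}

The relation $\leq_B$ is transitive. By (S2) and (S3), the string of a system at a limit cardinal is determined by the strings below it.

It remains to code $s_\omega$ into the real. For $\eta<\omega_1$, let $\vec U^\eta$ be the least $\omega$-sequence of perfect trees, no two sharing a branch, such that every perfect tree in $M(\omega,\eta)$ includes one of them. (Choose them successively, each nowhere dense in all of the countably many given trees.) If $x$ is a branch of one of these trees, let $\rec_\eta(x)$ be the sequence of directions $x$ takes at the even splitting levels of that tree.

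\begin{definition}
The \emph{stops} of a real $x$, and the function $\Str(x):\omega_1\to\mathcal P(\omega)$, are defined by recursion. Zero is a stop, and so is a limit of stops. If $\eta<\omega_1$ is a stop and $\rec_\eta(x)$ codes a sequence $s$ of simple functions into $\mathcal P(\omega)$ of length $\eta'>\eta$, then $\eta'$ is the next stop, and $\Str(x)$ agrees with $s[x]$ on $[\eta,\eta')$. All remaining values of $\Str(x)$ are empty.

A condition in $\Q$ is a triple $q=(T,\eta,p)$, where $p$ is a system, $\eta\leq|s_\omega|$, and $T\in M(\omega,\eta)$ is a perfect tree, such that every $x\in[T]$ has $\eta$ as a stop and satisfies $\Str(x)\hook\eta=s_\omega[x]\hook\eta$. We put $(T',\eta',p')\leq(T,\eta,p)$ if $T'\subseteq T$, $\eta'\geq\eta$ and $p'\leq_{[T']}p$.

For $t\in T$, the condition $q|t$ is obtained by keeping the nodes comparable with $t$.
\end{definition}

\begin{definition}
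For conditions $z$ and $q$, the condition $z\spl_\gamma q$ takes its tree, its ordinal and its coordinates $\leq\gamma$ from $z$, and its coordinates above $\gamma$ from $q$. Its restraint at $\gamma$ is cut down to $|s^q_{\gamma^+}|\times\gamma^+$.

We say that $q$ \emph{$\gamma$-reduces} an open class $D$ if $\{z\leq q \mid z\spl_\gamma q\in D\}$ is dense below $q$.
\end{definition}

If $z\leq q'\leq q$, then $z\leq z\spl_\gamma q'\leq z\spl_\gamma q\leq q$. So if $q$ $\gamma$-reduces $D$, every extension of $q$ does too.

The next three sections rest on the following technical lemma, which holds for every $e$.

\begin{lemma}
\label{lemma-technical}
Let $q\in\Q$.
\begin{enumerate}
\item[(a)] Let $\kappa$ be an uncountable cardinal and $\langle D_\alpha \mid \alpha<\kappa\rangle$ a definable sequence of open classes, dense below $q$. Some $q'\leq q$ $\gamma$-reduces $D_\alpha$ whenever $\alpha<\gamma^+\leq\kappa$.
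\item[(b)] Let $\langle E_n \mid n<\omega\rangle$ be a definable sequence of open subclasses of $\Q\times\Q$, dense below $(q,q)$. There is $q'\leq q$ such that $(q'|t0,\,q'|t1)\in E_n$ whenever $t$ is on the $n^{th}$ splitting level of the tree of $q'$.
\item[(c)] There are extensions $(T',\eta',p')$ of $q$ with $\eta'$ arbitrarily large below $\omega_1$.
\end{enumerate}
\end{lemma}

Its proof, which contains all the condensation arguments, is postponed to Section~\ref{sec-technical}.

\section{Building a Real from $0^\#$}
\label{sec-build}

In this section we choose $e$ and construct $R$. We do not produce a $\Q$-generic filter. It will be enough to meet the dense classes that involve boundedly many coordinates.

Write $z\leq^\gamma q$ if the requirements for $z\leq q$ hold for the trees, for the ordinals, and at all cardinals $\leq\gamma$, and moreover $s^z_{\gamma^+}[x]\supseteq s^q_{\gamma^+}[x]$ for all branches $x$ of the tree of $z$. This property of $z$ passes to extensions, and it implies $z\spl_\gamma q\leq q$. Also, if $z'\leq z\leq^\gamma q$, then $z'\spl_\gamma q\leq z\spl_\gamma q$.

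\begin{claim}
\label{claim-local}
If $q$ $\gamma$-reduces $D$ and $z\leq^{\gamma^+}q$, then some $z'\leq z$ has $z'\spl_\gamma q\in D$.
\end{claim}

\begin{proof}
Since $z\spl_{\gamma^+}q\leq q$, there is $y\leq z\spl_{\gamma^+}q$ with $y\spl_\gamma q\in D$. Then $y\leq^\gamma z$. So $z'=y\spl_\gamma z$ extends $z$, and $z'\spl_\gamma q=y\spl_\gamma q$.
\end{proof}

\begin{claim}
\label{claim-below}
Let $i$ be a limit cardinal, and suppose $q$ $i$-reduces each term of a definable sequence $\langle D_\alpha \mid \alpha<i\rangle$ of open classes. There is $u\leq q$, equal to $q$ above $i$, that $\gamma$-reduces $D_\alpha$ whenever $\alpha<\gamma^+<i$.
\end{claim}

\begin{proof}
The classes $D^*_\alpha=\{z\leq q \mid z\spl_i q\in D_\alpha\}$ are open and dense below $q$. Apply Lemma~\ref{lemma-technical}(a) to them to get $q'$, and let $u=q'\spl_i q$. Suppose $\alpha<\gamma^+<i$ and $z\leq u$. Then $z\leq^{\gamma^+}q'$, so Claim~\ref{claim-local} gives $z'\leq z$ with $z'\spl_\gamma q'\in D^*_\alpha$. Hence $z'\spl_\gamma u=(z'\spl_\gamma q')\spl_i q\in D_\alpha$.
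\end{proof}

Suppose $\tau$ is a Skolem term such that, for $i<\vec k$ in $I$, the value $P_i=\tau(i,\vec k)$ consists of the tree, the ordinal and the coordinates $\leq i$ of some condition. By Proposition~\ref{prop-silver}, $P_i$ does not depend on $\vec k$. For the same reason, if $i<j$ are in $I$, then $P_i$ and $P_j$ have the same tree, ordinal and coordinates below $i$. They therefore have the same string at $i$.

\begin{definition}
For finite $F\subseteq I$ with maximum $j$, obtain $P[F]$ from $P_j$ as follows. At each $i\in F\setminus\{j\}$, substitute the coordinate $i$ of $P_i$. At $j$, keep the string and make the rest of the coordinate trivial. Above $j$, use trivial coordinates.

We call $P$ a \emph{pattern} if, for $i<j$ in $I$, $P[\{i,j\}]$ is a condition extending $P[\{j\}]$. For patterns, $P'\leq P$ means that $P'[F]\leq P[F]$ whenever $F$ has one or two elements.
\end{definition}

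The ordering at $\gamma$ involves only the coordinates at $\gamma$ and the string at $\gamma^+$. Checking one coordinate at a time, we see that for a pattern $P$ every $P[F]$ is a condition, and $P[F']\leq P[F]$ when $F\subseteq F'$. Likewise, $P'\leq P$ implies $P'[F]\leq P[F]$ for all $F$.

Call $t\in2^{<\omega}$ \emph{safe} if machine $e$ with oracle $0^\#$ never prints a sequence incompatible with $t$. Call a pattern safe if all nodes of its tree are safe. Extensions of safe patterns are safe.

\begin{claim}
\label{claim-pattern}
Let $P$ be a safe pattern, $|F|\geq2$, and $i=\min F$. Suppose $u\leq P[F]$ equals $P[F]$ above $i$, and is definable in $L$ from members of $I\setminus i$. Then some pattern $P'\leq P$ has $P'[F]\leq u$.
\end{claim}

\begin{proof}
The part of $u$ up to $i$ has the form $\tau(i,\vec k)$. Let $P'$ be given by $\tau$, and let $j>i$ be in $I$. We have $P'[\{i\}]\leq P[\{i\}]$, so $P'[\{j\}]\leq P[\{j\}]$ by indiscernibility. In particular, the string of $P'_j$ at $i^+$ is at least as long as that of $P_j$, which is that of $u$. So $P'[\{i,j\}]$ is the condition $u\spl_i P'[\{j\}]$, with nothing cut. It extends $P[\{i,j\}]$, because $u\leq P[F]$ and $P'[\{j\}]\leq P[\{j\}]$.

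To see that it extends $P'[\{j\}]$, it suffices to show that in $P'_j$ the cardinal $i$ is not busy and $w_i(t)=0$ for safe $t$. We may assume that $I\cap[i,j)$ is infinite. If a club of $j$ is defined from $j$ and larger indiscernibles, then its intersection with $i$ is the club of $i$ with the corresponding definition, so it contains $i$. By (S4), $i$ is not busy.

Suppose $w_i(t)>0$, and take the least club and sequence $\langle X_\alpha \mid \alpha<j\rangle$ of $t$-bad sets witnessing (S4). Then $i\in X_\alpha$ for some $\alpha<i$. By Proposition~\ref{prop-silver}, $X_\alpha\supseteq I\cap[i,j)$. Thus a tuple from $I$ refutes $t$, and $t$ is not safe.

So $P'$ is a pattern and $P'\leq P$. Finally, $P'[F]$ equals $u$ up to $i$ and extends $P[F]$ above $i$, so $P'[F]\leq u$.
\end{proof}

A definable class $D\subseteq\Q$ is \emph{bounded} if, for some cardinal $\gamma$, membership in $D$ depends only on the tree, the ordinal and the coordinates below $\gamma$. Such a class is coded by a set in $L$, namely $\gamma$ together with the restrictions of its members. List the Skolem terms with at least one variable as $\tau_n$. Let $D_n(\vec\alpha)$ be the bounded dense open class coded by $\tau_n(\vec\alpha)$, or $\Q$ if no such class is coded.

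\begin{claim}
\label{claim-meet}
Let $P$ be a safe pattern, let $\tau_n$ have $k$ variables, and let $i_1<\dots<i_{k+2}$ be in $I$. There is a pattern $P'\leq P$ with
$$P'[\{i_1,\dots,i_{k+2}\}]\in D_n(i_1,\dots,i_k).$$
\end{claim}

\begin{proof}
Let $F_l=\{i_l,\dots,i_{k+2}\}$. For $l=k+1,\dots,1$ in turn, we extend $P$ so that $P[F_l]$ $i_l$-reduces
$$D_n(\alpha_1,\dots,\alpha_{l-1},i_l,\dots,i_k)\qquad\text{for all }\alpha_1,\dots,\alpha_{l-1}<i_l.$$
For $l=k+1$ there is nothing to do, because the codes of these classes lie in $L_{i_{k+1}}$.

Suppose this has been arranged for some $l>1$. Index the classes by the codes of the tuples $\vec\alpha$, and let $u\leq P[F_l]$ be the least condition given by Claim~\ref{claim-below}. It is definable from members of $I\setminus i_l$. By Claim~\ref{claim-pattern}, we can extend $P$ so that $P[F_{l-1}]\leq P[F_l]\leq u$. Tuples of ordinals $\leq i_{l-1}$ have codes below $i_{l-1}^+$, so the requirement holds for $l-1$.

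When $l=1$, some $u\leq P[F_1]$ in $D_n(i_1,\dots,i_k)$ equals $P[F_1]$ above $i_1$. Apply Claim~\ref{claim-pattern} to the least such $u$.
\end{proof}

Given $e$, consider the following procedure with oracle $0^\#$. Start with the pattern $P^0$ having the full tree, ordinal $0$ and trivial coordinates. Given a term for $P^n$, print the stem of its tree, and then search for a term for a pattern $P^{n+1}\leq P^n$ satisfying the conclusion of Claim~\ref{claim-meet} for $n$. Whether a term succeeds is a first-order question about finitely many indiscernibles, so the oracle answers it. The procedure is uniform in $e$. By the recursion theorem, fix $e$ so that machine $e$ prints exactly what this procedure prints.

\begin{claim}
Every search terminates.
\end{claim}

\begin{proof}
If the search for $P^{n+1}$ does not terminate, then only the stems of $P^0,\dots,P^n$ are ever printed. So $P^n$ is safe, and by Claim~\ref{claim-meet} the search does terminate.
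\end{proof}

Let $G$ be the class of all $P^n[F]$. It is directed, and it meets every bounded dense open class. In particular the printed stems grow, and their union is a real $R$ recursive in $0^\#$. This real is a branch of the tree of every member of $G$.

By Lemma~\ref{lemma-technical}(a), $\Q$ is pretame. Indeed, if $q$ $\gamma$-reduces an open class $D$, then the members of $D$ of the form $z\spl_\gamma q$ form a set that is predense below $q$. Apply Proposition~\ref{prop-pretame} to a countable $L_i\prec L$. We obtain a relation $q\Vdash\varphi$, for constructible sentences $\varphi$ about the union of the stems in a generic filter, that is definable in $L$ and obeys the usual rules.

\begin{claim}
\label{claim-transfer}
Let $\Phi\in L$ be a set of sentences and $D$ a definable dense class. There is $q\in D$, whose tree has $R$ as a branch, such that whenever $t\subset R$ and $q|t$ decides some $\varphi\in\Phi$, the decision is correct for $R$.
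\end{claim}

\begin{proof}
We may assume that $\Phi$ is closed under subformulas and $D$ is open. Let $\langle D_\alpha \mid \alpha<\gamma\rangle$ list the following dense open classes: $D$; for each $n$, the conditions with stem of length at least $n$; and for each disjunction in $\Phi$, the conditions forcing its negation or one of its disjuncts.

Consider the class of $z$ such that $z\leq^{\gamma^+}q$ for some $q$ that $\gamma$-reduces every $D_\alpha$. It is bounded and open, and it is dense by Lemma~\ref{lemma-technical}(a). Take $z_0\in G$ in this class, with witness $q$. Let $E_\alpha$ consist of those $z$ such that either
\begin{enumerate}
\item $z\leq^{\gamma^+}q$ and $z\spl_\gamma q\in D_\alpha$, or
\item no $y\leq z$ satisfies $y\leq^{\gamma^+}q$.
\end{enumerate}
This class is open, and it is dense by Claim~\ref{claim-local}. It is also bounded. For if $z$ and $z'$ agree through $\gamma^{+++}$, and $y$ is a counterexample to (2) for $z$, then $y\spl_{\gamma^{++}}z'$ is one for $z'$.

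Since $G$ meets every $E_\alpha$, the directed set
$$G'=\{z\spl_\gamma q \mid z\in G,\ z\leq z_0\}$$
meets every $D_\alpha$. All its trees have $R$ as a branch. By induction on $\varphi\in\Phi$, any decision about $\varphi$ made by a member of $G'$ is correct for $R$. If $q'\in G'$ and $t\subset R$, then some member of $G'$ extends $q'|t$. So any $q'\in G'\cap D$ is as required.
\end{proof}

\section{Excluding Intermediate Models}

In this section we show that $R$ is minimal. For each constructible real $a$, the conditions whose trees do not have $a$ as a branch form a bounded dense open class. Hence $R\notin L$.

\begin{claim}
\label{claim-omega1}
$\omega_1^{L[R]}=\omega_1^L$.
\end{claim}

\begin{proof}
Let $g:\omega\to\omega_1^L$ be in $L[R]$. Take a constructible family of sentences such that $g(n)=\alpha$ just when $R\models\varphi_{n,\alpha}$. Let $D_n$ be the dense open class of conditions that force $\varphi_{n,\alpha}$ for some $\alpha$, or force $\neg\varphi_{n,\alpha}$ for all $\alpha$.

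Densely many conditions satisfy the conclusion of Lemma~\ref{lemma-technical}(b) for $E_n=D_n\times D_n$. Choose such a condition $q$ by Claim~\ref{claim-transfer}. For $t$ on the $n^{th}$ splitting level of its tree and $m<2$, record the least $\alpha$, if any, with $q|tm\Vdash\varphi_{n,\alpha}$. The recorded ordinals form a countable set in $L$. When $tm\subset R$, the ordinal recorded is $g(n)$. So $g$ is bounded.
\end{proof}

\begin{claim}
If $Z\in L[R]$ is a set of ordinals, then $Z\in L$ or $R\in L[Z]$.
\end{claim}

\begin{proof}
Write $Z=\{\alpha<\theta \mid R\models\varphi_\alpha\}$, for a constructible sequence of sentences. Let $E$ be the class of pairs of conditions that decide some $\varphi_\alpha$ in opposite ways. Let $D$ be the class of $q$ such that either $q$ decides every $\varphi_\alpha$, or $(q|t0,\,q|t1)\in E$ for every splitting node $t$.

To see that $D$ is dense, suppose no extension of $q$ decides every $\varphi_\alpha$. Given $u_0,u_1\leq q$, pick $\varphi_\alpha$ undecided by $u_1$. Extend $u_0$ to decide it, and extend $u_1$ to decide it the other way. Thus $E$ is dense below $(q,q)$, and Lemma~\ref{lemma-technical}(b) gives an extension of $q$ in $D$.

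Take $q\in D$ as in Claim~\ref{claim-transfer}. If $q$ decides every $\varphi_\alpha$, then $Z\in L$. Otherwise, at each splitting node $t\subset R$, exactly one of $q|t0$ and $q|t1$ makes only decisions that agree with $Z$, and this one follows $R$. So $L[Z]$ can trace $R$ through the tree of $q$.
\end{proof}

Since $\omega_1^L$ is countable in $L[0^\#]$, Claim~\ref{claim-omega1} gives $0^\#\notin L[R]$. We have established the first of our two results.

\begin{theorem}
\label{thm-minimal}
The real $R$ is minimal over $L$, and $0<_L R<_L 0^\#$.
\end{theorem}

\section{Excluding Other Solutions}

In this section we find a $\Pi^1_2$ definition of $R$.

\begin{definition}
$\Psi(x)$ states that, for every countable $\beta$ with $L_\beta\models ZFC$ and $L_\beta[x]\models ZF^-$, the pair $(x,\,\Str(x)\hook\omega_1^{L_\beta})$ is $\beta$-valid.
\end{definition}

For such $\beta$, the model $L_\beta[x]$ computes $\vec U^\eta$ correctly for $\eta<\omega_1^{L_\beta}$, so it computes $\Str(x)\hook\omega_1^{L_\beta}$. Validity of the pair is therefore expressed in $L_\beta[x]$ by a fixed first-order formula. Hence $\Psi$ is $\Pi^1_2$.

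\begin{claim}
$\Psi(R)$ holds.
\end{claim}

\begin{proof}
By Shoenfield absoluteness it suffices to verify this in $L[R]$. By Claim~\ref{claim-omega1}, we need only consider $\beta<\omega_1^L$. By Lemma~\ref{lemma-technical}(c), there is $(T,\eta,p)\in G$ with $\eta\geq\beta$. Since $R\in[T]$, the function $S=\Str(R)\hook\omega_1^{L_\beta}$ is an initial segment of $s_\omega[R]$. Also $L_\beta[R,S]=L_\beta[R]$. So $(R,S)$ is $\beta$-valid, by (S1).
\end{proof}

\begin{claim}
If $x\neq R$, then $\Psi(x)$ fails.
\end{claim}

\begin{proof}
Suppose $\Psi(x)$ holds, and let $\beta=\omega_2^V$. Then $L_\beta\prec L$ and $L_\beta[x]\models ZF^-$. Collapsing a countable elementary submodel of $L_\beta[x]$ shows that $(x,\Str(x))$ is $\beta$-valid. Let $v$ be the function given by its decoding. Choose a limit point $\kappa<\beta$ of $I$, of uncountable cofinality in $V$, that is large enough for Definition~\ref{def-valid}. Let $k_0<k_1<\cdots$ be the first $\omega$ members of $I\setminus\kappa$.

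With oracle $0^\#$, machine $e$ prints an initial segment of $R$ incompatible with $x$. So for some $n$, all increasing $(n+1)$-tuples from $I$ refute $t=x\hook n$. Let $X$ be the set of cardinals $\gamma<\kappa$ such that, for all $m\leq n$ and $\alpha_0<\dots<\alpha_{m-1}<\gamma$,
$$(\vec\alpha,\gamma,k_{m+1},\dots,k_n)\text{ refutes }t\iff(\vec\alpha,k_m,\dots,k_n)\text{ refutes }t.$$
Then $X\in L$, and $X\supseteq I\cap\kappa$ by Proposition~\ref{prop-silver}. Replacing the entries of a tuple from $X$ by $k_n,\dots,k_0$, starting from the top, shows that $X$ is $t$-bad.

For each Skolem term $\tau$ and $\gamma\in X$, let
$$h_\tau(\gamma)=\sup\{\tau(\vec\alpha,\gamma,\vec k)+1 \mid \vec\alpha<\gamma\text{ and }\tau(\vec\alpha,\gamma,\vec k)\in\gamma^+\},$$
where $\vec k$ ranges over the initial segments of $k_0,k_1,\dots$ that fit $\tau$. Then $h_\tau\in L$ and $h_\tau(\gamma)<\gamma^+$. Validity gives a club $C_\tau\subseteq\kappa$ with $v\geq h_\tau$ on $X\cap C_\tau$. There are countably many terms, so some $i\in I\cap\kappa$ lies in every $C_\tau$.

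Since $v(i)<i^+$, Proposition~\ref{prop-silver} lets us write $v(i)=\tau(\vec\alpha,i,\vec k)$ for some $\tau$, some $\vec\alpha<i$ and some such $\vec k$. Then $v(i)<h_\tau(i)$, a contradiction.
\end{proof}

Together with Theorem~\ref{thm-minimal}, these claims give our main result.

\begin{theorem}
\label{thm-main}
If $0^\#$ exists, there is a $\Pi^1_2$ singleton $R$, with $0<_L R<_L 0^\#$, that is minimal over $L$.
\end{theorem}

\section{Proof of Technical Lemma}
\label{sec-technical}

We now prove Lemma~\ref{lemma-technical}, working in $L$. We first show how to paste systems together, and then how to pass limit stages.

\begin{lemma}
\label{lemma-hull}
Let $\theta$ be a limit cardinal and $H\prec L_\theta$, with collapsing map $\pi$. Let $\gamma\subseteq H$ be a cardinal below $\sup(H\cap\theta)$, and let $p\in H$ be a system. Then $p$ and $\pi(p)$ have the same strings at all cardinals $\leq\gamma$. If $\gamma\notin H$, then $\gamma$ is not busy in $p$.
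\end{lemma}

\begin{proof}
If $\gamma'\leq\gamma$ is a cardinal in $H$, then $\pi$ fixes every member of $H$ of hereditary size at most $\gamma'$. So only the coordinate $\gamma$, in the case $\gamma\notin H$, needs attention. In that case $\gamma$ is a limit cardinal. Let $\kappa$ be the first ordinal of $H$ above $\gamma$, so that $\pi(\kappa)=\gamma$. Since $H\cap\kappa=\gamma$, the ordinal $\kappa$ is neither singular nor a successor cardinal, so it is inaccessible. By (S4), $H$ contains a club of $\kappa$ with no busy member, and $\gamma$ belongs to this club. Finally, both $p$ and $\pi(p)$ satisfy (S2) and (S3) at $\gamma$, and these determine the string there.
\end{proof}

\begin{lemma}
\label{lemma-paste}
Let $\rho$ be $\omega$ or a successor cardinal, let $B_1,\dots,B_m$ be a Borel partition of the reals, and let $p,p^1,\dots,p^m$ be systems with $p^k\leq_{B_k}p$. Let $\vec y$ be any sequence of sets, and put $Y_\gamma=\{y_\alpha \mid \alpha<\gamma\}$.

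There is a system $p'\leq p$, equal to $p$ below $\rho$, with $p'\leq_{B_k}p^k$ at all cardinals $\geq\rho$. Moreover, for every cardinal $\gamma\geq\rho$ with $\gamma\in Y_\gamma$:
\begin{enumerate}
\item[(C1)] $Y_\gamma\cap\gamma^+\subseteq|s'_\gamma|$.
\item[(C2)] $Y_\gamma\cap(\gamma^{++}\times\gamma^+)\subseteq r'_\gamma$, and $v'_\gamma$ is defined.
\item[(C3)] Suppose $\gamma$ is inaccessible, $X\in Y_\gamma$ is a $t$-bad set of cardinals below $\gamma$, and $h\in Y_\gamma\cap\prod_{\lambda\in X}\lambda^+$. Then for some club $C\subseteq\gamma$, we have $\min W'_\lambda(x)\geq h(\lambda)$ whenever $\lambda\in X\cap C$ and $t\subset x$.
\end{enumerate}
If $\rho=\omega$, then $M(\omega,|s'_\omega|)$ contains $s'_\omega$ and all hereditarily countable members of $Y_\omega$.
\end{lemma}

\begin{proof}
Choose a successor cardinal $\sigma$ such that $L_\sigma$ contains all the data. Let $\theta=\sigma^{+\omega}$, and let $b$ be the tuple consisting of the data and $\sigma$. For cardinals $\gamma\leq\sigma$, let $H_\gamma$ be the hull of $\gamma\cup\{b\}$ in $L_\theta$, so that $Y_\gamma\subseteq H_\gamma$. Let $\pi_\gamma:H_\gamma\to\bar H_\gamma$ be its collapse, and let $\delta_\gamma=(\gamma^+)^{\bar H_\gamma}$. If $\gamma\in H_\gamma$, then $\delta_\gamma=H_\gamma\cap\gamma^+$. By Lemma~\ref{lemma-hull}, $|s^k_\gamma|<\delta_\gamma$ in all cases. Put $A_k=\Th(\theta,(p^k,b))$.

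Let $p'$ equal $p$ below $\rho$ and be trivial above $\sigma$. For $\rho\leq\gamma\leq\sigma$, define it as follows.
\begin{enumerate}
\item The string $s'_\gamma$ has length $\delta_\gamma$. For $x\in B_k$, $s'_\gamma[x]$ is $s^k_\gamma[x]$ followed by constant repetition of $A_k\cap\gamma$.
\item If $\gamma<\sigma$ and $\gamma\in H_\gamma$, let $r'_\gamma=H_\gamma\cap(\gamma^{++}\times\gamma^+)$. For $x\in B_k$, let $v'_\gamma(x)$ be $v^k_\gamma(x)$ if that is defined, and $\sup_t w^k_\gamma(t)$ if not. The other $\gamma$ are not busy.
\item Let $w'_\gamma(t)=\max_k w^k_\gamma(t)$. If $\gamma$ belongs to a $t$-bad set in $H_\gamma$, increase this value beyond every ordinal $h(\gamma)<\gamma^+$ with $h\in H_\gamma$.
\end{enumerate}
This is an array, since $H_\gamma\cap\gamma^{++}\subseteq\delta_{\gamma^+}$.

For (S1), let $x\in B_k$. If $\eta\leq|s^k_\gamma|$, use (S1) for $p^k$. If $|s^k_\gamma|<\eta\leq\delta_\gamma$, a model $L_\beta[x,S]$ as in (S1) would contain $A_k\cap\gamma$, and hence $\bar H_\gamma$. Then $\bar H_\gamma$ has size $\gamma$ in $L_\beta$, so $(\gamma^+)^{L_\beta}>\delta_\gamma\geq\eta$. Thus no such model exists.

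For (S2) and (S3), only limit cardinals $\lambda$ between $\rho$ and $\sigma$ need checking. Let $\xi<\delta_\lambda$. Then $f^\lambda_\xi\in\bar H_\lambda$, and its preimage under $\pi_\lambda$ lies in $H_\gamma$ for all large $\gamma<\lambda$. So $f^\lambda_\xi(\gamma)<\delta_\gamma$ for all large successor $\gamma$. If $\xi<|s^k_\lambda|$, then (S2) on $B_k$ is inherited from $p^k$. Otherwise, (S3) for $p^k$ gives $|s^k_\gamma|\leq f^\lambda_\xi(\gamma)$ for large $\gamma$, and both sides of the equation in (S2) are $A_k\cap\gamma$. For (S3), the model $M(\lambda,\delta_\lambda)$ contains $\bar H_\lambda$, and so contains $\langle\delta_\gamma \mid \gamma<\lambda\rangle$.

For (S4), each $\gamma$ with $\gamma\in H_\gamma$ is defined from $b$ by a code below $\gamma$. This gives an injective regressive function, so such $\gamma$ are nonstationary in every inaccessible. Let $X_\alpha$ be the set defined from $b$ by the code $\alpha$, if it is $t$-bad, and let it be empty otherwise. The $\gamma$ at which we increased $w'_\gamma(t)$ lie in the diagonal union of the $X_\alpha$. So $p'$ is a system.

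To see that $p'\leq_{B_k}p^k$ at $\gamma\geq\rho$, we may suppose that $\gamma$ is busy in $p^k$. By Lemma~\ref{lemma-hull}, $\gamma\in H_\gamma$, so $r^k_\gamma\subseteq H_\gamma$. The new term $A_k\cap\gamma$ describes $(\bar H_\gamma,\pi_\gamma(p^k,b))$. For $(\xi,\alpha)\in r^k_\gamma$ we have $\pi_\gamma(\xi)=\xi{\downarrow}\delta_\gamma$ and $\alpha<\delta_\gamma$. The map $\pi_\gamma$ fixes the Borel partition of the simple function $s^k_{\gamma^+}(\xi)$, and intersects each of its values with $\delta_\gamma$. It also fixes $v^k_\gamma$. So $A_k\cap\gamma$ obeys $p^k$. Transitivity now gives $p'\leq p$.

Clauses (C1) and (C2) are immediate. In (C3), $X$ and $h$ lie in $H_\lambda$ for all large $\lambda<\gamma$, so we may take a club of such $\lambda$ that are not busy. The last assertion holds because $\bar H_\omega\in M(\omega,\delta_\omega)$.
\end{proof}

The \emph{union} of a $\leq$-decreasing sequence of systems is formed coordinatewise. We take the unions of the strings and of the restraints, the supremum of the functions $w_\gamma$, and the flag if it is ever defined.

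\begin{proposition}
\label{prop-limit}
Let $\kappa$ be a cardinal and $\langle\rho_\nu \mid \nu<\kappa\rangle$ a nondecreasing sequence, where $\rho_\nu>\nu$ is $\omega$ or a successor cardinal. Let $\Gamma$ be a definable function that takes a sequence of length $\nu<\kappa$ and a system $p$ to a pair $(p',c)$, where $p'\leq p$ is a system equal to $p$ below $\rho_\nu$.

For any system $p_0$, there are systems $p_\nu$ for $\nu\leq\kappa$, and systems $p^*_\nu$ and sets $c_\nu$ for $\nu<\kappa$, such that $p^*_\nu\leq p_\nu$ equals $p_\nu$ below $\rho_\nu$,
$$(p_{\nu+1},c_\nu)=\Gamma(\vec c\hook\nu,\,p^*_\nu),$$
and at limits $p_\nu$ is the union of its predecessors.

If $\kappa$ and all $\rho_\nu$ equal $\omega$, and the $c_\nu$ are hereditarily countable, then $\vec c\in M(\omega,|s_\omega|)$, where $s_\omega$ is the string of $p_\omega$ at $\omega$.
\end{proposition}

\begin{proof}
Let $b$ be the tuple of all the parameters, and take an inaccessible $\Theta$ with $b\in L_\Theta\prec L$. Let $\theta_\nu$ be the $\nu^{th}$ ordinal with $b\in L_{\theta_\nu}\prec L_\Theta$. Let $K^\nu_\gamma$ be the hull of $\gamma\cup\{b,\theta_\nu\}$ in $L_\Theta$.

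At step $\nu$, let $y_\alpha$ be the element defined in $L_{\theta_{\nu+1}}$ from $(b,\theta_\nu)$ by the code $\alpha$, or $\emptyset$ if there is none. Thus $Y_\gamma=K^\nu_\gamma$ for cardinals $\gamma<\theta_{\nu+1}$. Let $p^*_\nu$ be the least system satisfying Lemma~\ref{lemma-paste} for $\rho_\nu$ and $\vec y$, with $m=1$ and $p^1=p=p_\nu$. The construction through step $\nu$ is uniformly definable in $L_\Theta$ from $b$ and $\theta_{\nu+1}$.

We must show that, at a limit $\nu^*\leq\kappa$, the union $p$ is a system. It is then clearly a lower bound. Coordinate $\gamma$ is changed only at steps $\nu<\gamma$. So $p$ is an array, and (S4) follows by taking diagonal unions. Property (S2) is inherited.

Let $\theta=\theta_{\nu^*}$. All coordinates $\geq\theta$ are trivial. The model $M(\theta,0)$ contains $L_\theta$ and can repeat the construction, so (S3) holds at $\theta$. If $\gamma<\rho_\nu$ for some $\nu<\nu^*$, then $p$ agrees with $p_\nu$ up to $\gamma$. It remains to verify (S1) and (S3) at a cardinal $\gamma<\theta$ with $\rho_\nu\leq\gamma$ for all $\nu<\nu^*$. For such $\gamma$ we have $\nu^*\leq\gamma$.

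The hulls $K^\nu_\gamma$ for $\nu<\nu^*$ increase. Their union $H\prec L_\Theta$ contains $p_\nu$ and $c_\nu$ for each $\nu<\nu^*$. Let $\pi:H\to L_{\bar\theta}$ be its collapse, let $\bar p_\nu=\pi(p_\nu)$, and let $\delta=(\gamma^+)^{L_{\bar\theta}}$. By elementarity, the $\pi(\theta_\nu)$ are exactly the $\beta<\bar\theta$ with $\pi(b)\in L_\beta\prec L_{\bar\theta}$. Hence:
\begin{enumerate}
\item[(A)] Every level of $L$ above $\bar\theta$ that satisfies $ZF^-$ contains $\langle\bar p_\nu,\pi(c_\nu) \mid \nu<\nu^*\rangle$ and a map of $\gamma$ onto $L_{\bar\theta}$.
\end{enumerate}
Any finitely many members of $H$ lie in $K^\nu_\gamma$ for all large $\nu$. So the choice of $p^*_\nu$ gives the following, with cardinals computed in $L_{\bar\theta}$.
\begin{enumerate}
\item[(B)] Let $\gamma'\geq\gamma$ be a cardinal. The strings of the $\bar p_\nu$ at $\gamma'$ have lengths cofinal in $(\gamma')^+$. Every pair in $(\gamma')^{++}\times(\gamma')^+$ eventually enters the restraint at $\gamma'$, and the flag there is eventually defined. If $\gamma'$ is inaccessible, then for all appropriate $t$ and $X,h\in L_{\bar\theta}$, some $\bar p_\nu$ satisfies the conclusion of (C3).
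\end{enumerate}
By Lemma~\ref{lemma-hull}, $p_\nu$ and $\bar p_\nu$ have the same strings up to $\gamma$. So $|s_\gamma|=\delta$ by (B). By (A), $M(\gamma,\delta)$ contains the sequence of lengths of the strings of $p$ below $\gamma$. This proves (S3) at $\gamma$. With $\gamma=\omega$, (A) also proves the last assertion of the proposition, since $\pi$ then fixes each $c_\nu$.

In (S1), only $\eta=\delta$ is new. Let $x$, $\beta$ and $S=s_\gamma[x]$ satisfy the hypotheses of (S1). By (A), $\beta\leq\bar\theta$. For cardinals $\gamma'\geq\gamma$ of $L_{\bar\theta}$, let $S^*_{\gamma'}$ be the union of the strings of the $\bar p_\nu$ at $\gamma'$, evaluated at $x$. Let $v^*(\gamma')$ be the value at $x$ of their eventual flag. By (B), obedience and (S2), these form the $\bar\theta$-decoding of $(x,S)$. There are two cases.

Suppose first that every cardinal of $L_\beta$ is a cardinal of $L_{\bar\theta}$. Then the two models have the same subsets of each ordinal below $\beta$, and the $\beta$-decoding is an initial part of the $\bar\theta$-decoding. The last clause of (B) shows that $(x,S)$ is $\beta$-valid.

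Otherwise, let $\eta'$ be the first cardinal of $L_\beta$ that is not a cardinal of $L_{\bar\theta}$. Then $\eta'$ is the successor in $L_\beta$ of a cardinal $\gamma'\geq\delta$. By the locality of Definition~\ref{def-scales}, the $\beta$-decoding agrees with the $\bar\theta$-decoding below $\gamma'$, and at $\gamma'$ it yields $S'=S^*_{\gamma'}\hook\eta'$. Thus $S'\in L_\beta[x,S]$, and so $L_\beta[x,S']\models ZF^-$. But $S'$ is an initial segment of the value at $x$ of a string of some $\bar p_\nu$, and $\bar p_\nu$ satisfies (S1) in $L_{\bar\theta}$. By absoluteness, $(x,S')$ is $\beta$-valid. Validity depends only on a final segment of the decoding, so $(x,S)$ is $\beta$-valid as well.
\end{proof}

\begin{lemma}
\label{lemma-raise}
Let $u_k=(T_k,\eta_k,p^k)$, for $1\leq k\leq m$, be extensions of $(T,\eta,p)$ with the sets $[T_k]$ pairwise disjoint. There are a system $p'\leq p$ and conditions $(T'_k,\delta,p')\leq u_k$, where $\delta=|s'_\omega|$. The ordinal $\delta$ may be taken arbitrarily large below $\omega_1$.
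\end{lemma}

\begin{proof}
Apply Lemma~\ref{lemma-paste} with $\rho=\omega$, using $p^k$ on $[T_k]$ and $p$ on the remaining reals. Let $\vec y$ list $\omega$, the sequences $\vec U^{\eta_k}$, and any prescribed countable ordinal above all $\eta_k$. Then $\delta$ exceeds that ordinal, and $M(\omega,\delta)$ contains $s'_\omega$ and each $\vec U^{\eta_k}$. By its minimality, $M(\omega,\delta)$ satisfies that every set is countable, so it contains a real $a$ coding $s'_\omega$.

Choose a term of $\vec U^{\eta_k}$ included in $T_k$, and let $T'_k$ be its subtree that follows $a$ at the even splitting levels. Then $T'_k\in M(\omega,\delta)$ is perfect. Each branch $x$ has $\rec_{\eta_k}(x)=a$, so its next stop after $\eta_k$ is $\delta$, and $\Str(x)\hook\delta=s'_\omega[x]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma-technical}]
Let $q=(T,\eta,p_0)$. Part (c) is Lemma~\ref{lemma-raise} with $m=1$. For the other parts we apply Proposition~\ref{prop-limit}, describing $\Gamma$ on the inputs that arise. On other inputs it leaves the system unchanged.

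For (a), the \emph{$\gamma$-part} of a condition consists of its tree, its ordinal and its coordinates $\leq\gamma$, omitting $r_\gamma$. It is an element of $L_{\gamma^+}$. Let $\rho_\nu=|\nu+\omega|^+$ for $\nu<\kappa$. Use the steps with $\rho_\nu=\gamma^+$ to list all pairs $(\ell,\alpha)\in L_{\gamma^+}\times\gamma^+$.

At the step for $(\ell,\alpha)$, look for an extension $u$ of $(T,\eta,p^*_\nu)$ in $D_\alpha$ with $\gamma$-part $\ell$. If there is none, do nothing. Otherwise take the least one. Obtain $p_{\nu+1}$ from Lemma~\ref{lemma-paste} with $\rho=\gamma^+$, using the system of $u$ on the branches of its tree, and $p^*_\nu$ elsewhere. The coordinate $\omega$ never changes, so $q'=(T,\eta,p_\kappa)$ is a condition extending $q$.

Let $\alpha<\gamma^+\leq\kappa$, and let $z\leq q'$ be in $D_\alpha$, with $\gamma$-part $\ell$. Then $z$ was a candidate at the step for $(\ell,\alpha)$, so some $u$ was chosen there. The string of $q'$ at $\gamma^+$ is at least as long as that of $u$. So we may add the restraint of $u$ at $\gamma$ to that of $z$, obtaining $z'\leq z$. Then $z'\spl_\gamma q'\leq u$, and hence $z'\spl_\gamma q'\in D_\alpha$. Since such $z$ are dense below $q'$, this proves (a).

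For (b), let $\kappa$ and all $\rho_n$ be $\omega$, and start with $(T_0,\eta_0)=(T,\eta)$. At step $n$, let $q_n=(T_n,\eta_n,p^*_n)$. For each $t$ on the $n^{th}$ splitting level of $T_n$, take the least pair $(u_{t0},u_{t1})\in E_n$ below $(q_n|t0,\,q_n|t1)$. Apply Lemma~\ref{lemma-raise} to all these conditions at once. Let $p_{n+1}$ and $\eta_{n+1}$ be the resulting system and ordinal, let $T_{n+1}$ be the union of the resulting trees, and put $c_n=(T_{n+1},\eta_{n+1})$.

The splitting levels $0,\dots,n$ of $T_n$ are those of $T_{n+1}$, so $T'=\bigcap_n T_n$ is perfect. The ordinal $\eta'=\sup_n\eta_n$ is the length of the string of $p_\omega$ at $\omega$. By the last assertion of Proposition~\ref{prop-limit}, $T'\in M(\omega,\eta')$. Every $x\in[T']$ has each $\eta_n$, and hence $\eta'$, as a stop, and $\Str(x)\hook\eta'$ is the value of that string at $x$. So $q'=(T',\eta',p_\omega)$ is a condition extending $q$. For each splitting node $t$ we have $q'|t0\leq u_{t0}$ and $q'|t1\leq u_{t1}$, which proves (b).
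\end{proof}

\end{document}
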